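\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,xspace}
\newcommand{\nubb}{\ensuremath{0\nu\beta\beta}\xspace}
\newcommand{\Ge}{\ensuremath{^{76}}\text{Ge}\xspace}
\newcommand{\Mo}{\ensuremath{^{100}}\text{Mo}\xspace}
\newcommand{\Xe}{\ensuremath{^{136}}\text{Xe}\xspace}

\title{Exact Limits on Interfering Mechanisms of Neutrinoless Double-Beta Decay from Multiple Isotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Half-lives of neutrinoless double-beta decay in several isotopes can separate light-neutrino exchange from an exotic contribution. This separation has been studied either for fixed nuclear matrix elements or numerically, within a particular error model. We solve the problem analytically for any number of isotopes, an arbitrary CP phase and matrix elements known only within given regions. Under a mild overlap condition, the allowed values of the effective Majorana mass and of the exotic coupling form intervals, and each endpoint equals an explicit bound from at most three isotopes. The limits have guaranteed coverage, and no valid method improves on them by more than a constant factor in exposure. We derive the exact precision at which further isotopes remove the two-fold degeneracy of the CP-conserving problem. With the matrix elements and covariances used in earlier forecasts, \Ge, \Mo and \Xe cannot remove it at any exposure, whereas a third isotope with an intermediate matrix element ratio relaxes the required precision seven-fold.}

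\begin{document}
\maketitle

\section{Introduction}

Whether lepton number is conserved is one of the central open questions of particle physics. Neutrinoless double-beta (\nubb) decay would violate it by two units, and ton-scale searches in \Ge, \Mo and \Xe aim at half-lives of up to $10^{28}$~yr~\cite{Review}. A signal would not by itself measure the effective Majorana mass $m_{\beta\beta}$, because heavy particles can mediate the same decay and interfere with light-neutrino exchange. Comparing isotopes is an established way to address this~\cite{DP,GE}, since the nuclear matrix elements (NMEs) of different mechanisms vary differently from one nucleus to another.

For fixed NMEs the problem is well understood. Ref.~\cite{SVF} analysed the sign ambiguities of CP-conserving couplings. Ref.~\cite{FMP} showed that three half-lives determine two interfering mechanisms with an arbitrary phase, and derived the associated positivity conditions. NME uncertainties have been treated numerically~\cite{LRS}. The closest study is that of Agostini, Deppisch and Van Goffrier~\cite{ADV}, who sampled a Bayesian posterior for two relatively real couplings. They found that two isotopes leave a main and a ``satellite'' solution, and that a third isotope suppresses the satellite. Since then, Ref.~\cite{LMN} has compared discrete NME sets for non-interfering mechanisms, and Ref.~\cite{Ishi} has examined how stable single-operator half-life ratios~\cite{GLS} are across nuclear methods. Ranges for short-range NMEs are now also available from \textit{ab initio} theory~\cite{Todd}. None of these works gives the exact constraints when the phase and the NMEs are both uncertain.

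In this paper we derive those constraints for any number of isotopes. The difficulty is that uncertain NMEs make the allowed parameter set non-convex. Moreover, the least favourable NMEs for one group of isotopes could be incompatible with those for another, so a global analysis might be expected to beat every small group. We prove that it does not, provided that isotopes with indistinguishable NME ratios give compatible signals. The proof adapts the alternation argument of Chebyshev approximation~\cite{RS,Karlin} to data with errors in both coordinates. It uses an ordering of the error regions, as Hadwiger-type transversal theorems do~\cite{BGHP}.

The paper proceeds as follows. Sec.~\ref{sec:rate} sets up the decay rate and Sec.~\ref{sec:fixed} recalls what two or three isotopes determine for fixed NMEs. Sec.~\ref{sec:nme} introduces the uncertainties and states our main result, which Sec.~\ref{sec:stat} turns into confidence intervals. In Sec.~\ref{sec:results} we obtain closed formulas for light-neutrino and exotic signals and apply them to the isotopes of Ref.~\cite{ADV}. We conclude in Sec.~\ref{sec:concl}. The proof of the main result and the statistical derivations are in the Appendix.

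\section{Interfering Mechanisms with an Arbitrary Phase}
\label{sec:rate}

We consider light-neutrino exchange together with a short-range contribution that has the same lepton current, as in $R$-parity violating supersymmetry. The half-life of isotope $i=1,\dots,N$ is~\cite{DGIK,ADV}
\begin{align}
T_i^{-1}=G_i\left|\frac{m_{\beta\beta}}{m_e}M_i-\epsilon S_i\right|^2 .
\label{eq:rate}
\end{align}
Here $G_i$ is the phase space factor, $M_i>0$ the light-neutrino NME and $-S_i<0$ the short-range NME. We write $m=|m_{\beta\beta}|$ and $\kappa=m_e|\epsilon|$, and denote the relative phase of the couplings by $\phi$. Ref.~\cite{ADV} takes $\phi=0$ or $\pi$, while we leave it free.

It is convenient to describe each isotope by its NME ratio $r_i$ and its apparent mass $\mu_i$,
\begin{align}
r_i=\frac{S_i}{M_i},\qquad \mu_i=\frac{a_i}{M_i},\qquad a_i=\frac{m_e}{\sqrt{G_iT_i}} .
\end{align}
The apparent mass is the value of $m$ that would be inferred for $\epsilon=0$. Eq.~\eqref{eq:rate} becomes
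\begin{align}
\mu_i^2=q(r_i),\qquad q(r)=|m-\kappa e^{i\phi}r|^2=m^2-2m\kappa r\cos\phi+\kappa^2r^2 .
\label{eq:q}
\end{align}
As the couplings vary, $q$ runs through all polynomials of degree at most two that are non-negative on the real line. If the interference term is reduced by an isotope-independent factor, or is absent, $q$ is still of this kind. The bounds below then remain valid, although they need not be attained.

Exchanging the two mechanisms amounts to
\begin{align}
m\leftrightarrow\kappa,\qquad (r,\mu)\to(1/r,\ \mu/r).
\label{eq:swap}
\end{align}

\section{Combining half-lives at fixed matrix elements}
\label{sec:fixed}

The amplitudes $f_i=m-\kappa e^{i\phi}r_i$ have moduli $\mu_i$. They obey $f_i-f_k=\kappa e^{i\phi}(r_k-r_i)$ and $r_kf_i-r_if_k=m(r_k-r_i)$. For two isotopes with different ratios, the triangle inequality therefore gives $P_c^-\le c^2\le P_c^+$ for $c=m,\kappa$, where
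\begin{align}
P^\pm_m=\left(\frac{r_k\mu_i\pm r_i\mu_k}{r_k-r_i}\right)^2,\qquad
P^\pm_\kappa=\left(\frac{\mu_i\pm\mu_k}{r_k-r_i}\right)^2 .
\label{eq:P}
\end{align}
The two signs correspond to the two CP-conserving solutions. For a pure light-neutrino signal the lower sign is the main solution. The upper sign is the satellite, whose amplitude changes sign between the isotopes.

Three isotopes with different ratios fix $q$ by interpolation, so that $c^2=Q_c$ with
\begin{align}
Q_m=\sum_{\rm cyc}\frac{r_jr_k\,\mu_i^2}{(r_i-r_j)(r_i-r_k)},\qquad
Q_\kappa=\sum_{\rm cyc}\frac{\mu_i^2}{(r_i-r_j)(r_i-r_k)} .
\label{eq:Q}
\end{align}
The sums run over cyclic permutations of $(i,j,k)$. This is the solution of Ref.~\cite{FMP} in our variables. For $0<r_i<r_j<r_k$, the coefficients of $\mu_i^2,\mu_j^2,\mu_k^2$ have signs $(+,-,+)$ in both expressions.

\section{Nuclear Matrix Elements and their Uncertainties}
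\label{sec:nme}

Suppose that nuclear theory places $(M_i,S_i)$ in a compact connected region of the open positive quadrant. Its shape is arbitrary, so it may encode any correlation between the two NMEs. Suppose also that experiment places $a_i$ in an interval $[a_i^-,a_i^+]$ of positive length, with $a_i^-=0$ for a null result.

Together these define a region $K_i$ of the $(r,\mu)$ plane. It is compact and connected, and each of its points lies on a vertical segment of positive length inside it. Its projection on the $r$ axis is an interval $R_i=[r_i^-,r_i^+]$. The \emph{allowed set} $\mathcal A$ consists of all $q$ whose curve $\mu=\sqrt{q(r)}$ meets every $K_i$.

We call two isotopes \emph{ordered}, $i\prec k$, if $r_i^+<r_k^-$. At least one ordered pair is needed when the $R_i$ have positive length. Otherwise all $R_i$ share a point $y$, the curve $\mu=\kappa|r-y|$ meets every region for large $\kappa$, and $m=\kappa y$ is unbounded. For the remaining pairs we use the following condition.
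\begin{quote}
\textbf{Overlap condition.} If two isotopes are not ordered, their regions share a vertical segment of positive length.
\end{quote}
Finally, given $q\in\mathcal A$, we call $K_i$ \emph{low} if $\mu^2\le q(r)$ at all of its points, and \emph{high} if $\mu^2\ge q(r)$ at all of its points.

\paragraph{Main result.}
\emph{Assume that $\mathcal A$ is not empty, that some pair is ordered, and that the overlap condition holds. Then $\mathcal A$ is connected. For $c=m$ and $c=\kappa$, the allowed values of $c$ fill exactly the interval $[c_-,c_+]$, where}
\begin{align}
c_+^2&=\min\Big\{\ \min_{i\prec k}\ \max_{K_i\times K_k}P_c^+\ ,\ \min_{i\prec j\prec k}\ \max_{K_i\times K_j\times K_k}Q_c\ \Big\},
\label{eq:up}\\
c_-^2&=\max\Big\{\ \max_{i\prec k}\ \min_{K_i\times K_k}P_c^-\ ,\ \max_{i\prec j\prec k}\ \min_{K_i\times K_j\times K_k}Q_c\ \Big\}.
\label{eq:lo}
\end{align}
\emph{A single $q\in\mathcal A$ attains both $m_+$ and $\kappa_+$. It is the only allowed curve for which two low regions have a high region or a zero of $q$ between them. Without the overlap condition, Eqs.~\eqref{eq:up} and \eqref{eq:lo} are still valid bounds.}

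\medskip
The proof is given in Appendix~\ref{app:proof}. Each limit is thus set by at most three isotopes, however many are measured. Connectedness means that an allowed satellite is always joined to the main solution once the phase is free.

The overlap condition holds for all data if the $R_i$ are disjoint. Another important case arises when $M_i$ and $r_i$ are given separate error bars, so that $K_i=R_i\times[L_i,U_i]$ is a rectangle. The condition then holds, for any $R_i$, whenever the mass intervals have a common interior point, that is, whenever pure light-neutrino exchange fits the data.

The result treats the regions of different isotopes as independent. If the NMEs are correlated across isotopes, the bounds remain valid but may be conservative. Correlations described by shared parameters can be included exactly, by applying the result at each parameter value and taking the union. In particular, common factors on all $M_i$ or all $S_i$ merely rescale $m$ or $\kappa$.

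\section{Combination of Counting Experiments}
\label{sec:stat}

As in Ref.~\cite{ADV}, each experiment records a Poisson count $n_i$. Its mean $\lambda_i$ is the exposure times the sum of a signal rate, proportional to $a_i^2$, and a known background rate. Any intervals for the $a_i$ with joint coverage $1-\alpha$ turn Eqs.~\eqref{eq:up} and \eqref{eq:lo} into simultaneous confidence intervals at that level, for every phase and all NMEs in the assumed regions. A simple choice, valid at any exposure, is
\begin{align}
|\sqrt{\lambda_i}-\sqrt{n_i}|\le h,\qquad h^2=\ln(2N/\alpha).
\label{eq:pois}
\end{align}

To compare with other methods, let $\mathcal A(s)$ be the allowed set obtained when each $\sqrt{\lambda_i}$ may deviate by $s$ from its true value. Appendix~\ref{app:stat} proves two statements.
\begin{enumerate}
\item With probability at least $1-\alpha$, the set built from Eq.~\eqref{eq:pois} contains the true solution and lies inside $\mathcal A(2h)$.
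\item Any procedure with coverage $1-\alpha$ for all couplings and all admissible NMEs excludes a given point of $\mathcal A(s)$ with probability at most $\alpha+s\sqrt N$.
\end{enumerate}
Multiplying all exposures by $(2h/s)^2$ shrinks $\mathcal A(2h)$ to the original $\mathcal A(s)$. Our limits are therefore optimal up to a factor in exposure that is independent of the couplings, NMEs and backgrounds. We have not tried to minimize this factor. The set $\mathcal A(0)$ is a floor that only nuclear theory can lower.

This approach also avoids a difficulty of the Bayesian model of Ref.~\cite{ADV}, which combines flat priors on two real couplings with Gaussian NMEs. We show in Appendix~\ref{app:stat} that its marginal likelihood falls only as $u^{-N}$ at a large distance $u$ from the origin of the coupling plane. For two isotopes the posterior cannot be normalized, so credible regions depend on a cutoff. For three isotopes it can be normalized, but the mean of $m$ is infinite. A similar effect is known for a flat signal prior with a Gaussian efficiency~\cite{Heinrich}.

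\section{Results}
\label{sec:results}

All numbers below are evaluations of closed formulas. We use the NMEs of Ref.~\cite{ADV}, namely $M=(5.383,\,5.263,\,3.641)$ and $S=(5300,\,12400,\,3210)$ for (\Ge, \Mo, \Xe), which give
\begin{align}
r_{\rm Xe}=881.6,\qquad r_{\rm Ge}=984.6,\qquad r_{\rm Mo}=2356.1 .
\label{eq:ratios}
\end{align}

\subsection{Light-Neutrino Signal}

\paragraph{Limits for a free phase.}
Let all regions be rectangles with the same mass interval $[L,U]=m_0[1-\eta,1+\eta]$, where $0<\eta<1$. The tolerance $\eta$ includes both the counting error and the error on $M_i$. Define
\begin{align}
x=\min_i r_i^+,\qquad z=\max_i r_i^-,\qquad W=\max_j\,\min_{r\in R_j}\,(r-x)(z-r).
\end{align}
An ordered pair exists precisely when $x<z$. In that case, for any $N$, the exact limits are $\kappa_-=0$ and
\begin{align}
\kappa_+^2&=\min\left\{\frac{4U^2}{(z-x)^2},\ \frac{U^2-L^2}{W}\right\},\qquad m_+^2=U^2+xz\,\kappa_+^2,
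\label{eq:closed}\\
m_-&=\max\left\{0,\ \frac{zL-xU}{z-x}\right\},
\label{eq:closedlo}
\end{align}
where the entry containing $W$ is omitted if $W\le0$.

To derive Eq.~\eqref{eq:closed}, take $q=U^2+\kappa^2(r-x)(r-z)$. Every $R_j$ meets $[x,z]$, where $q\le U^2$. The polynomial reaches at least $L^2$ on every $R_j$ if $\kappa^2W\le U^2-L^2$, and it is non-negative if $\kappa(z-x)\le2U$. It is therefore allowed at $\kappa=\kappa_+$. The rectangles that define $x$ and $z$ are then low, and a zero or a high rectangle lies between them. By the main result this is the extremal curve.

For Eq.~\eqref{eq:closedlo}, note that an allowed curve has $\mu\ge L$ at some $r\le x$ and $\mu\le U$ at some $r'\ge z$. The triangle inequality gives $m\ge(r'L-rU)/(r'-r)\ge(zL-xU)/(z-x)$. The straight line through $(x,L)$ and $(z,U)$ attains this value if it is non-negative. Otherwise $\mu=Lr/x$ is allowed and has $m=0$.

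The two entries of Eq.~\eqref{eq:closed} show when an intermediate isotope is useful. It tightens the limits if and only if its whole ratio range lies in the window
\begin{align}
\left|r-\frac{x+z}{2}\right|<\frac LU\,\frac{z-x}{2}.
\label{eq:window}
\end{align}
The best position is the midpoint, and no intermediate isotope changes $m_-$.

Unequal mass intervals can be bracketed by their intersection and their union. For exact NMEs with at least three different ratios, it follows that the interval for $m$ shrinks as the inverse square root of the exposure, while the limit on $|\epsilon|$ shrinks only as the inverse fourth root. By Sec.~\ref{sec:stat}, neither rate can be improved when the phase is unknown.

\paragraph{Removal of the satellite.}
We next ask when a satellite exists, meaning a CP-conserving solution whose amplitude takes both signs among the isotopes. Fix ratios $r_1\le\dots\le r_N$. A satellite is a curve $\mu=\kappa|r-y|$ with $y$ in one of the gaps $(r_j,r_{j+1})$. Put
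\begin{align}
g_j=r_{j+1}-r_j,\qquad w_j=\max\{r_j-r_1,\ r_N-r_{j+1}\}.
\end{align}
Crossing the gap requires $\kappa g_j\ge2L$, and staying within $[L,U]$ on both sides requires $\kappa w_j\le U-L$. Conversely, if these inequalities are compatible, then $\kappa=2L/g_j$ with $y$ at the centre of the gap is a solution. Since $(U-L)/2L=\eta/(1-\eta)$, all satellites are excluded if and only if
\begin{align}
\eta<\eta_*=\min\frac{w_j}{w_j+g_j}.
\label{eq:eta}
\end{align}
The minimum runs over all gaps and all admissible values of the ratios, which here may be correlated in any way. For two isotopes $\eta_*=0$, which is the two-fold degeneracy. For three, $\eta_*$ is the smaller gap divided by the full span.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cc|c|ccc|cc}
\hline
 & & & \multicolumn{3}{c|}{$m_+/m_0$} & \multicolumn{2}{c}{$\eta_*$}\\
$\eta$ & $\rho$ & $m_-/m_0$ & Xe+Mo & with Ge & with mid & with Ge & with mid\\
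\hline
5\% & 0 & 0.89 & 2.31 & 2.01 & 1.37 & 7.0\% & 50\%\\
2\% & 2\% & 0.95 & 2.32 & 1.71 & 1.17 & 4.4\% & 46\%\\
5\% & 5\% & 0.88 & 2.53 & 2.53 & 1.45 & 0.6\% & 38\%\\
10\% & 10\% & 0.73 & 2.95 & 2.95 & 2.05 & 0 & 26\%\\
\hline
\end{tabular}
\caption{Exact limits on $m$ for a free phase, and the satellite threshold $\eta_*$. Apparent masses are known to $\pm\eta$ and NME ratios to $\pm\rho$. The third isotope is either \Ge or a hypothetical one (``mid'') with $r=1619$, halfway between \Xe and \Mo.}
\label{tab:limits}
\end{table}

\paragraph{The planned isotopes.}
Table~\ref{tab:limits} evaluates these formulas. With exact ratios, \Ge removes the satellite of \Xe and \Mo only if the apparent masses are known to $7\%$. Once the ratios are uncertain by more than $5.5\%$, the ranges of \Ge and \Xe overlap and no half-life precision suffices. A third isotope at the midpoint tolerates $50\%$ with exact ratios, and still $26\%$ when they are uncertain by $10\%$.

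As an example with unequal intervals, we take the $1\sigma$ half-life ranges projected in Ref.~\cite{ADV} for $m_0=50$~meV, with exact NMEs. They correspond to apparent masses of $[45.2,54.8]$, $[42.1,57.2]$ and $[41.1,59.9]$~meV for \Xe, \Ge and \Mo. Eqs.~\eqref{eq:up} and \eqref{eq:lo} give
\begin{align}
36~\text{meV}\le m\le123~\text{meV},\qquad |\epsilon|\le1.5\times10^{-10}.
\end{align}
All three limits come from \Xe and \Mo alone. The three-isotope upper bound is weaker, at $146$~meV.

Ref.~\cite{ADV} expected the similar ratios of \Ge and \Xe to penalize the satellite without excluding it. We can bound this penalty within the correlated Gaussian model used there, whose covariance for the light NMEs of (\Ge, \Mo, \Xe) is
\begin{align}
\Sigma=\begin{pmatrix}0.361&0.200&0.102\\0.200&1.260&0.527\\0.102&0.527&0.590\end{pmatrix},\qquad(\Sigma^{-1})_{33}=2.71 .
\end{align}
The satellite of \Ge and \Mo has $m=2.436\,m_0$, $\kappa=2m_0/1371.5$ and $\phi=0$. If $M_{\rm Xe}$ is lowered from $3.641$ to $3.417$, it also reproduces the \Xe half-life. The two hypotheses then predict identical counts at every exposure and for every $m_0$, and their NMEs differ by only $0.224\sqrt{2.71}=0.37$ standard deviations.

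Regard the calculated NMEs as Gaussian estimates of the true ones. By the Neyman--Pearson lemma, any test at $95\%$ confidence then rejects this satellite with probability at most $\Phi(0.37-1.645)<11\%$, where $\Phi$ is the normal distribution function. With the variances reduced ten-fold, as also considered in Ref.~\cite{ADV}, the bound is $\Phi(1.17-1.645)<32\%$.

\subsection{Exotic Signal}

A purely short-range signal is covered by the symmetry in Eq.~\eqref{eq:swap}. Let $[L,U]$ now be a common interval for the apparent couplings $a_i/S_i$. Then Eqs.~\eqref{eq:closed}--\eqref{eq:eta} hold with $m\leftrightarrow\kappa$ and $r\to1/r$. Pure light-neutrino exchange is excluded precisely when $\eta<(z-x)/(z+x)$, which is $46\%$ for the ratios in Eq.~\eqref{eq:ratios}. The threshold for \Ge to remove the satellite rises to
\begin{align}
\eta_*=\frac{1/r_{\rm Xe}-1/r_{\rm Ge}}{1/r_{\rm Xe}-1/r_{\rm Mo}}=17\% .
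\end{align}
The best third isotope now lies at the harmonic mean of the extreme ratios, $r=1283$.

\subsection{Several Exotic Mechanisms}

The benefit of an intermediate isotope extends to $d$ coherent exotic mechanisms with independent phases. The ratios become vectors $\mathbf r_i\in\mathbb R^d$, and $\mu_i=|f(\mathbf r_i)|$ with $f(\mathbf r)=m-\boldsymbol\kappa\cdot\mathbf r$ and $\boldsymbol\kappa\in\mathbb C^d$.

Suppose that one isotope, labelled $0$, lies inside a non-degenerate simplex formed by $d+1$ others. Then $\mathbf r_0=\sum_ib_i\mathbf r_i$ with $b_i>0$ and $\sum_ib_i=1$, and the matrix $V=\sum_ib_i(\mathbf r_i-\mathbf r_0)(\mathbf r_i-\mathbf r_0)^T$ is positive definite. When $f$ is expanded about $\mathbf r_0$, the interference terms cancel in the weighted sum,
\begin{align}
\sum_ib_i\mu_i^2-\mu_0^2=\boldsymbol\kappa^\dagger V\boldsymbol\kappa .
\end{align}
If all apparent masses lie in $[L,U]$, the Cauchy--Schwarz inequality bounds every component,
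\begin{align}
|\kappa_l|^2\le(V^{-1})_{ll}\,(U^2-L^2),
\label{eq:multi}
\end{align}
whatever cancellations occur among the mechanisms. For uncertain ratios one maximizes the right-hand side, provided that the enclosure holds for all admissible values.

This bound is sharp to leading order as $L\to U$. Let $\mathbf v$ be the $l$-th column of $V^{-1}$, and define $f$ by its values $U\exp[it\,\mathbf v\cdot(\mathbf r_i-\mathbf r_0)]$ at the vertices. Then $U^2-\mu_0^2=U^2t^2(V^{-1})_{ll}+O(t^3)$ and $|\kappa_l|=Ut(V^{-1})_{ll}+O(t^2)$. Choosing $t>0$ so that $\mu_0=L$ saturates Eq.~\eqref{eq:multi} to this order.

Fewer than $d+2$ isotopes can never force $\boldsymbol\kappa=0$. Either their ratio vectors lie in a hyperplane, which leaves a flat direction, or they form a simplex, in which case the phases of the $f(\mathbf r_i)$ can be chosen freely.

\section{Conclusion}
\label{sec:concl}

We have determined what half-lives in any number of isotopes imply for light-neutrino exchange and one interfering exotic mechanism, when both the CP phase and the NMEs are uncertain. The allowed ranges are given by Eqs.~\eqref{eq:up} and \eqref{eq:lo} and require neither priors nor sampling. They are exact for independent NME regions that satisfy the overlap condition, and are valid bounds otherwise. For several exotic mechanisms we have obtained a bound that is sharp to leading order, but not the full solution.

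Whether a third isotope removes the two-fold degeneracy is decided by Eq.~\eqref{eq:eta}. With the inputs of Ref.~\cite{ADV}, the combination of \Ge, \Mo and \Xe does not, because two of the three NME ratios nearly coincide. These numbers rest on a single calculation of the short-range NMEs~\cite{DGIK}, and the midpoint isotope of Table~\ref{tab:limits} is hypothetical. The formulas apply to any future calculation. They suggest a specific goal for nuclear theory, which is to find two isotopes with widely separated ratios and a third whose ratio lies near the middle.

\appendix
\section{Appendix: Derivations}

\subsection{Proof of the Main Result}
\label{app:proof}

\paragraph{Validity.}
An allowed curve passes through a point of each $K_i$. At these points $P_c^-\le c^2\le P_c^+$ and $c^2=Q_c$, by Sec.~\ref{sec:fixed}. Hence $c_-\le c\le c_+$, without use of the overlap condition. An ordered pair makes $m_+$ and $\kappa_+$ finite, so $\mathcal A$ is bounded. It is closed because the $K_i$ are compact. Thus $\mathcal A$ and each of its connected components are compact.

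\paragraph{Contacts.}
Fix $q\in\mathcal A$. No region is both low and high, since a vertical segment cannot lie on the curve. We need two further facts.
\begin{itemize}
\item[(a)] A low region and a high region are ordered. Otherwise they would share a vertical segment, which would have to lie on the curve.
\item[(b)] If $K_i$ is low, $q$ has no zero in $R_i$. Indeed, above every $r\in R_i$ there is a point of $K_i$ with $\mu>0$.
\end{itemize}
For each low or high region, choose one point where it touches the curve. Let $X$ be the set of abscissae chosen for the low regions. Let $Y$ be the set chosen for the high regions, together with the zero of $q$ if $q$ is non-constant and has one. By (a) and (b), the finite sets $X$ and $Y$ are disjoint.

\paragraph{Deformations.}
Let $p$ be a quadratic with $p<0$ on $X$ and $p>0$ on $Y$. If $q$ is a positive constant, require in addition that $p$ has a positive leading coefficient. If $q\equiv0$, then $X$ is empty by (b), and we take $p=1+r^2$. We claim that $q+tp\in\mathcal A$ for all sufficiently small $t>0$.

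Non-negativity is clear for constant $q$. For non-constant $q$, the polynomial $p$ is positive in a neighbourhood of the zero of $q$, if there is one. Elsewhere $q/(1+r^2)$ is bounded away from zero and $p/(1+r^2)$ is bounded. Hence $q+tp\ge0$ for small $t$.

Next, $\mu^2-q-tp$ takes both signs on every $K_i$. For a region that is neither low nor high this follows by continuity in $t$. In a low region, the chosen contact point moves strictly above the curve, while a point strictly below it stays below. A high region behaves in the opposite way. Since $K_i$ is connected, the deformed curve meets it, which proves the claim. The deformation is continuous in $t$, so it stays in the component of $q$.

\paragraph{Upper limits.}
Let $q$ maximize its leading coefficient $\kappa^2$ within some component of $\mathcal A$. Suppose that no point of $Y$ lies between two points of $X$. Take $p=(r-\beta)(r-\gamma)$ with $\beta$ just below $\min X$ and $\gamma$ just above $\max X$, or $p=1+r^2$ if $X$ is empty. This deformation increases $\kappa^2$, a contradiction. There are therefore low regions $K_i$ and $K_k$ with a point $y\in Y$ between their contacts. Two cases arise.

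If $y$ is the contact of a high region $K_j$, then $i\prec j\prec k$ by (a). For arbitrary points of the three regions,
\begin{align}
\mu_i^2\le q(r_i),\qquad\mu_j^2\ge q(r_j),\qquad\mu_k^2\le q(r_k).
\end{align}
The coefficients in Eq.~\eqref{eq:Q} have signs $(+,-,+)$, and they return $m^2$ and $\kappa^2$ when applied to the values of $q$. Hence $Q_m\le m^2$ and $Q_\kappa\le\kappa^2$ throughout $K_i\times K_j\times K_k$.

If $y$ is a zero, then $q=\kappa^2(r-y)^2$ and $m=\kappa y$. By (b), $r_i^+<y<r_k^-$. All points of the two regions obey $\mu_i\le\kappa(y-r_i)$ and $\mu_k\le\kappa(r_k-y)$. Inserting these in Eq.~\eqref{eq:P} gives $P_m^+\le m^2$ and $P_\kappa^+\le\kappa^2$ throughout $K_i\times K_k$.

In both cases $m_+\le m$ and $\kappa_+\le\kappa$. Together with validity, this shows that $q$ attains both upper limits. The same argument applies to any allowed curve with this pattern of contacts.

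\paragraph{Uniqueness and connectedness.}
Let $q'\in\mathcal A$ also have leading coefficient $\kappa_+^2$, so that $q'-q$ has degree at most one. This difference is non-positive where $q'$ meets $K_i$ and $K_k$. It is non-negative at a point strictly in between, namely where $q'$ meets $K_j$ or at the zero $y$. It therefore vanishes identically. Every component of $\mathcal A$ thus contains the same curve, so $\mathcal A$ is connected and the ranges of $m$ and $\kappa$ are intervals.

\paragraph{Lower limits.}
Let $q$ minimize $\kappa^2$ on $\mathcal A$. If $\kappa=0$, then validity and $P_\kappa^-\ge0$ give $\kappa_-=0$. Otherwise, suppose that no point of $X$ lies between two points of $Y$. Then $p=-(r-\beta)(r-\gamma)$, with $[\beta,\gamma]$ narrowly enclosing $Y$, or $p=-(1+r^2)$ if $Y$ is empty, would decrease $\kappa^2$. So the contact of some low region $K_j$ lies between two points of $Y$.

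If both points are contacts of high regions, these regions are ordered around $K_j$ by (a). The signs $(+,-,+)$ then give $Q_\kappa\ge\kappa^2$ throughout the triple.

If one point is the zero $y$ and the other belongs to a high region $K_k$, then (a) and (b) place $R_j$ strictly between $y$ and $R_k$. For all points of the two regions,
\begin{align}
\mu_k-\mu_j\ge\kappa|r_k-y|-\kappa|r_j-y|=\kappa|r_k-r_j|,
\end{align}
so $P_\kappa^-\ge\kappa^2$ throughout the pair.

In both cases $\kappa_-\ge\kappa$, so $\kappa_-$ is attained. The map in Eq.~\eqref{eq:swap} preserves compactness, connectedness and vertical segments, and it reverses the ordering. It also exchanges $P^\pm_\kappa,Q_\kappa$ with $P^\pm_m,Q_m$. Hence $m_-$ is attained as well, which completes the proof.

\subsection{Statistical Statements}
\label{app:stat}

\paragraph{Coverage.}
For a Poisson variable of mean $\lambda$, Chernoff's bound on the tail beyond $n$, on either side, is $\exp[-(n\ln(n/\lambda)-n+\lambda)]$. The inequality $\ln v\ge2(1-v^{-1/2})$ gives
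\begin{align}
n\ln(n/\lambda)-n+\lambda\ge(\sqrt n-\sqrt\lambda)^2 .
\end{align}
Eq.~\eqref{eq:pois} therefore fails for some isotope with probability at most $2Ne^{-h^2}=\alpha$. When it holds for all isotopes, the true solution is allowed and every accepted $\sqrt{\lambda_i}$ is within $2h$ of its true value. This is the first statement of Sec.~\ref{sec:stat}.

\paragraph{Optimality.}
We use Le Cam's two-point argument. A point of $\mathcal A(s)$, with suitable admissible NMEs, predicts means $\lambda_i'$ with $|\sqrt{\lambda_i'}-\sqrt{\lambda_i}|\le s$. The two distributions of the counts have overlap
\begin{align}
B=\sum_{\mathbf n}\sqrt{\Pr(\mathbf n|\lambda)\Pr(\mathbf n|\lambda')}
=\exp\Big[-\frac12\sum_i\big(\sqrt{\lambda_i}-\sqrt{\lambda_i'}\big)^2\Big]\ge e^{-Ns^2/2}.
\end{align}
By the Cauchy--Schwarz inequality, the probability of any event differs between them by at most $\sqrt{1-B^2}\le s\sqrt N$. A valid procedure excludes the point with probability at most $\alpha$ under $\lambda'$, and hence at most $\alpha+s\sqrt N$ under $\lambda$.

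\paragraph{Flat priors.}
In the model of Ref.~\cite{ADV}, write $(m/m_e,\epsilon)=u(\cos\theta,\sin\theta)$ with real $\epsilon$. The vector of amplitudes in Eq.~\eqref{eq:rate} is $u$ times a Gaussian vector with covariance $\Sigma\cos^2\theta+\Sigma_{\rm SR}\sin^2\theta$, where $\Sigma_{\rm SR}$ is the covariance of the short-range NMEs. Both matrices are positive definite. The density $\varphi_\theta$ of this Gaussian vector is therefore positive, continuous and bounded, uniformly in $\theta$.

The product $\ell(\mathbf A)$ of the Poisson likelihoods is integrable over the amplitudes $\mathbf A$, because each mean grows as $A_i^2$. By dominated convergence, the marginal likelihood $\mathcal L$ satisfies
\begin{align}
u^N\mathcal L(u,\theta)=\int d^N\!A\ \ell(\mathbf A)\,\varphi_\theta(\mathbf A/u)\ \longrightarrow\ \varphi_\theta(0)\int d^N\!A\ \ell(\mathbf A)>0
\end{align}
as $u\to\infty$, uniformly in $\theta$. With the flat measure $u\,du\,d\theta$, the normalization behaves as $\int du\,u^{1-N}$ and the first moment of $m$ as $\int du\,u^{2-N}$. These diverge logarithmically for $N=2$ and $N=3$, respectively.

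\begin{thebibliography}{99}
\bibitem{Review} M.~Agostini, G.~Benato, J.~A.~Detwiler, J.~Men\'endez and F.~Vissani, Rev. Mod. Phys. \textbf{95} (2023) 025002, arXiv:2202.01787.
\bibitem{DP} F.~Deppisch and H.~P\"as, Phys. Rev. Lett. \textbf{98} (2007) 232501.
\bibitem{GE} V.~M.~Gehman and S.~R.~Elliott, \emph{Multiple-isotope comparison for determining neutrinoless double-beta decay mechanisms}, arXiv:hep-ph/0701099.
\bibitem{SVF} F.~\v{S}imkovic, J.~Vergados and A.~Faessler, Phys. Rev. D \textbf{82} (2010) 113015.
\bibitem{FMP} A.~Faessler, A.~Meroni, S.~T.~Petcov, F.~\v{S}imkovic and J.~Vergados, \emph{Uncovering multiple CP-nonconserving mechanisms of $(\beta\beta)_{0\nu}$-decay}, arXiv:1103.2434.
\bibitem{LRS} E.~Lisi, A.~Rotunno and F.~\v{S}imkovic, Phys. Rev. D \textbf{92} (2015) 093004.
\bibitem{ADV} M.~Agostini, F.~F.~Deppisch and G.~Van Goffrier, \emph{Probing the mechanism of neutrinoless double-beta decay in multiple isotopes}, JHEP \textbf{02} (2023) 172, arXiv:2212.00045.
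\bibitem{LMN} E.~Lisi, A.~Marrone and N.~Nath, \emph{Interplay between non-interfering neutrino exchange mechanisms and nuclear matrix elements in $0\nu\beta\beta$ decay}, arXiv:2306.07671.
\bibitem{Ishi} K.~Ishidoshiro, \emph{Beyond half-life limits: robust operator-level interpretation of multi-isotope neutrinoless double-beta decay}, arXiv:2607.04932.
\bibitem{GLS} L.~Gr\'af, M.~Lindner and O.~Scholer, Phys. Rev. D \textbf{106} (2022) 035022.
\bibitem{Todd} A.~Todd, T.~Shickele, A.~Belley, L.~Jokiniemi and J.~D.~Holt, \emph{Ab initio short-range nuclear matrix elements for neutrinoless double-beta decay}, arXiv:2604.22727.
\bibitem{RS} H.~Rademacher and I.~J.~Schoenberg, \emph{Helly's theorems on convex domains and Tchebycheff's approximation problem}, Canad. J. Math. \textbf{2} (1950) 245.
\bibitem{Karlin} S.~Karlin, \emph{Representation theorems for positive functions}, J. Math. Mech. \textbf{12} (1963) 599.
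\bibitem{BGHP} S.~Basu, J.~E.~Goodman, A.~Holmsen and R.~Pollack, \emph{The Hadwiger transversal theorem for pseudolines}, in Combinatorial and Computational Geometry, MSRI Publications \textbf{52} (2005).
\bibitem{DGIK} F.~F.~Deppisch, L.~Graf, F.~Iachello and J.~Kotila, Phys. Rev. D \textbf{102} (2020) 095016, arXiv:2009.10119.
\bibitem{Heinrich} J.~Heinrich et al., \emph{Interval estimation in the presence of nuisance parameters. 1. Bayesian approach}, arXiv:physics/0409129.
\end{thebibliography}

\end{document}
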